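\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
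\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\li}{li}

\title[Tate--Shafarevich groups of Fermat Jacobians]{Tate--Shafarevich groups of Fermat Jacobians over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of the Fermat curve of prime exponent $p$, and let $r$ be the $p$-rank of the class group of $\Q(\zeta_p)$.
For $p>10^6$, we prove that the $p$-torsion of the Tate--Shafarevich group of $J$ over $\Q$ has dimension at least $3p^2/512-(2r+6)p$.
So this dimension has order of magnitude $p^2$, the largest possible, unless $r$ is at least a fixed multiple of $p$.
This applies to every regular prime above $10^6$ and to every prime, regular or not, between $10^6$ and $2^{31}$.
The proof represents local cohomology classes of the homology of the curve by polynomials in two variables.\\
MSC2020: primary 11G10, 11G30, 11R34; secondary 11D41, 11R18, 14H40.
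\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 7$ be a prime and write $h=(p-1)/2$.
Let $K=\Q(\zeta_p)$ and let $r$ be the $p$-rank of the class group of $K$.
Let $X/\Q$ be the Fermat curve $x^p+y^p+z^p=0$ and let $J$ be its Jacobian, which has dimension $g=(p-2)h$.
Up to isogeny, $J$ is the product of the Jacobians of $p-2$ quotients $C_a$ of $X$, each of genus $h$.

Since the work of McCallum \cite{McCallum88}, it has been known that some of the curves $C_a$ have Jacobians with non-trivial Tate--Shafarevich group over $K$, under hypotheses on Bernoulli numbers.
We consider the corresponding problem for the Fermat curve itself, over its field of definition: is $\Sha(J/\Q)[p]$ non-trivial, and how large is it?
We know of no earlier result giving a non-zero element of this group for any $p$.
Our main result is the following.

\begin{theorem}\label{Tmain}
If $p>10^6$, then
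\[\dim_{\F_p}\Sha(J/\Q)[p]\ \geq\ \frac{3}{512}\,p^2-(2r+6)p.\]
In particular, $\Sha(J/\Q)[p]\neq 0$ if $r\leq p/350$.
\end{theorem}

The dimension is always less than $p^2$, see Remark \ref{Rupper}.
Since $[K:\Q]$ is prime to $p$, the lower bound also holds for $\Sha(J/K)[p]$.
Finiteness of $\Sha$ is not assumed anywhere.
By the computations in \cite{HHO}, $r\leq 9$ for all $p<2^{31}$, which gives the next statement.

\begin{corollary}\label{Cmain}
Suppose $p>10^6$, and that $p$ is regular or $p<2^{31}$. Then
\[p^2/172<\dim_{\F_p}\Sha(J/\Q)[p]<p^2.\]
\end{corollary}

Theorem \ref{Tmain} falls short of proving non-vanishing for all large $p$.
One expects that $r=O(\log p)$, but the general bound coming from the class number formula and the reflection theorem is $r<p/2$.
We cannot prove that $r\leq p/350$ for infinitely many $p$.

Theorem \ref{Tmain} is the difference of two inequalities.
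In Section \ref{Slocal}, we use a plane model of $X$ to show that $J(\Q_p)$ is almost generated by points on $p-2$ abelian subvarieties.
This forces the Selmer group of an isogeny to be large, and Theorem \ref{Tselmer} gives
\begin{equation}\label{Elower}
\rk J(\Q)+\dim_{\F_p}\Sha(J/\Q)[p]\ \geq\ \frac{p^2}{4}-4p
\end{equation}
for every $p$.
The classical descent bounds the rank by about $p^2/4+2rp$, which just fails to be useful.
In Theorem \ref{Trank}, we lower its leading coefficient: if $p>10^6$, then
\begin{equation}\label{Eupper}
\rk J(\Q)\ \leq\ \frac{125}{512}\,p^2+(2r+2)p.
\end{equation}

To prove \eqref{Eupper}, we treat all the quotients together, using the homology of $X$ as a module for the group ring of $\mu_p\times\mu_p$.
In Section \ref{Spoly}, we attach polynomials to local cohomology classes of this module.
In these coordinates, the global classes for $C_a$ depend on $a$ through polynomials of small degree, while the local condition depends on the truncated logarithm of $a$.
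In Section \ref{Swronskian}, we use a Wronskian to bound the intersections of two such families.
Section \ref{Srank} completes the descent.

\subsection{Motivation and earlier work}

Descent on the curves $C_a$ goes back to Faddeev \cite{Faddeev}.
The Selmer group of $1-\zeta_p$ has dimension at least about $p/4$, and it is natural to ask how much of it is explained by rational points.
McCallum \cite{McCallum88} computed the Cassels--Tate pairing and found a subgroup $(\Z/p\Z)^2$ of $\Sha$ over $K$ for certain $a$.
McCallum and Tzermias \cite{MT}, and Levitt and McCallum \cite{LM}, found further elements using higher powers of $1-\zeta_p$.
The use of eigenspaces for ${\rm Gal}(K/\Q)$ in this descent, and the role of Fermat quotients in the local condition, come from these papers.

Producing elements of $\Sha$ from an isogeny with unbalanced local conditions is an idea of Cassels \cite{Cassels}.
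Large Tate--Shafarevich groups are usually constructed by introducing many primes of bad reduction, as in \cite{FS}.
Here the curve is given, and $p$ is its only bad prime.

The module structure of the homology of $X$ is described in \cite{Anderson} and \cite{DPSW}.
The model in Section \ref{Smodel} is closely related to the regular model in \cite{McCallum82}.
Lemma \ref{Lstepanov} adapts the application of Stepanov's method to the truncated logarithm by Mit'kin and Heath-Brown \cite{HB}.

\section{Background}

\subsection{Cyclotomic fields}

Write $\zeta=\zeta_p$ and $\Delta={\rm Gal}(K/\Q)=\F_p^\times$, and let $\chi:\Delta\to\Z_p^\times$ be the Teichm\"uller character.
If $W$ is a $\Z_p[\Delta]$-module, then $W^{(t)}$ denotes its $\chi^t$-eigenspace.
Let $K_p=\Q_p(\zeta)$, with ring of integers $\cO$.
Fix a uniformizer $\pi$ with $\pi^{p-1}=-p$; then $\pi\in\cO^{(1)}$.
The different of $K_p$ is $\pi^{p-2}\cO$.

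The truncated logarithm is $\li(t)=\sum_{k=1}^{p-1}t^k/k\in\F_p[t]$. It satisfies
\begin{equation}\label{Eli}
\li(t)\equiv\frac{1-t^p-(1-t)^p}{p},\qquad t(1-t)\li'(t)=t-t^p.
\end{equation}

\subsection{Galois cohomology}

Let $G_{K,p}$ (resp.\ $G_{\Q,p}$) be the Galois group of the maximal extension of $K$ (resp.\ $\Q$) unramified outside $p$ and $\infty$.
Let $V=H^1(G_{K,p},\F_p(2))$.

\begin{lemma}\label{Lglobal}
There are integers $r_1,\ldots,r_{p-1}\geq 0$, with sum at most $2r$, such that:
\begin{enumerate}
\item $\dim V^{(j)}\leq 1+r_j$ if $j$ is odd or $j=2$, and $\dim V^{(j)}\leq r_j$ otherwise;
\item $\dim V^{(j)}\leq r_j$ if $j$ is odd and the restriction of $V^{(j)}$ to $K_p$ is zero.
\end{enumerate}
In particular, for $j\geq 3$, the kernel of restriction on $V^{(j)}$ has dimension at most $r_j$.
\end{lemma}

\begin{proof}
Let $e_j=\dim H^2(G_{K,p},\F_p(2))^{(j)}$.
By Tate's Euler characteristic formula for $G_{\Q,p}$ and $\F_p(2-j)$, the dimension of $V^{(j)}$ is $1+e_j$ if $j$ is odd or $j=2$, and is $e_j$ otherwise.
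The unique prime of $K$ above $p$ is principal.
So $\sum e_j=r$, and the kernel of restriction on $V$ also has dimension $r$.
Hence at most $r$ indices satisfy the hypothesis of (2).
Take $r_j=e_j+1$ for these indices and $r_j=e_j$ for the others.
\end{proof}

\subsection{The curve and its quotients}

The group $G=\mu_p\times\mu_p$ acts on $X$ by scaling $x$ and $y$, and on $J$ by push-forward.
Let $\epsilon_0=(\zeta,1)$ and $\epsilon_1=(1,\zeta)$.
We index the characters of $G$ by pairs $(\alpha,\beta)\in\F_p^2$.
Let $\omega_0$ be the residue along $X$ of $(x\,dy\,dz-y\,dx\,dz+z\,dx\,dy)/(x^p+y^p+z^p)$.
Consider the triangle
\[\cT=\{(\alpha,\beta)\in\Z^2\mid \alpha\geq 1,\ \beta\geq 1,\ \gamma:=p-\alpha-\beta\geq 1\}.\]
A basis of eigenvectors for $H^0(X,\Omega^1)$ is given by
\[\omega_{\alpha,\beta}=\frac{x^{\alpha-1}y^{\beta-1}z^{\gamma-1}}{(\alpha-1)!\,(\beta-1)!\,(\gamma-1)!}\,\omega_0,\qquad(\alpha,\beta)\in\cT.\]

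Let $\cA=\F_p-\{0,1\}$.
For $a\in\cA$, \emph{the line $a$} is the set of characters $(a\tau,(1-a)\tau)$ with $\tau\in\F_p^\times$.
Let $\Phi_a$ be the set of $\tau$ for which this character lies in $\cT$ modulo $p$.
Then $|\Phi_a|=h$, and each point of $\cT$ lies on exactly one line.

The common kernel $G_a$ of the characters on the line $a$ has order $p$ and acts freely on $X$.
Let $f_a:X\to C_a=X/G_a$ be the quotient map.
Let $B_a\subset J$ be the image of $f_a^*$, and let $A_a$ be the dual of $B_a$.
These are defined over $\Q$.
Since $f_a$ is cyclic and \'etale, the kernel of $f_a^*$ has order $p$, and every $G_a$-invariant divisor class descends to $C_a$.
Thus $B_a=J^{G_a}$.
The sum map and its dual are isogenies
\[\psi:\prod_{a\in\cA}B_a\to J,\qquad \phi:J\to\prod_{a\in\cA}A_a.\]

\subsection{The Tate module}\label{Shomology}

Let $T$ be the $p$-adic Tate module of $J$.
It is a module for the local ring $\Z_p[G]$, with maximal ideal $\fm$.
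The Gauss sum $\sum_{t\in\Delta}\chi(t)^{-1}\zeta^{-t}$ equals $c\pi$ for some $c\in\Z_p^\times$.
Define
\[\xi=c^{-1}\sum_{t\in\Delta}\chi(t)^{-1}\epsilon_0^t,\qquad \eta=c^{-1}\sum_{t\in\Delta}\chi(t)^{-1}\epsilon_1^t.\]
Then $\xi,\eta\in\Z_p[G]^{(1)}$ and $\F_p[G]=\F_p[\xi,\eta]/(\xi^p,\eta^p)$.
The involution $\iota$ induced by inversion on $G$ negates $\xi$ and $\eta$.
Acting by push-forward, $\xi$ and $\eta$ multiply $\omega_{\alpha,\beta}$ by $\chi(\alpha)\pi$ and $\chi(\beta)\pi$.

The curve $X$ is the maximal abelian cover of exponent $p$ of $\mathbb{P}^1$ branched at three points.
So $T$ is generated over $\Z_p[G]$ by the commutator of two inertia generators, compare \cite{Anderson,DPSW}.
The commutator pairing of the resulting Heisenberg group gives a Galois isomorphism
$T/\fm T\simeq\wedge^2G\simeq\F_p(2)$.
Let $\Lambda$ be the image of $\Z_p[G]$ in ${\rm End}(T)$.
Then $T$ is free of rank one over $\Lambda$.
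By the Weil pairing, $J[p^\infty]$ is an injective $\Lambda$-module.

For $1\leq k\leq p-3$, consider the following ideals of $\Lambda$, which are stable under $\iota$ and $\Delta$:
\[\fa_k=(p,\fm^k),\qquad \fa_{a,k}=(p,\ \fm^k,\ \chi(1-a)\xi-\chi(a)\eta).\]
Let $M_k=T/\fa_kT$ and $M_{a,k}=T/\fa_{a,k}T$.
The ring $\Lambda$ acts on the Tate modules of $A_a$ and $B_a$ through a quotient $\cO_a\simeq\Z_p[\zeta]$, in which $\lambda=\xi+\eta$ is a uniformizer.
The map $T\to T_pA_a$ is surjective, and it identifies $M_{a,k}$ with $T_pA_a/\lambda^k$.

\begin{lemma}\label{Lkernel}
For $k\leq p-3$, the module $M_k$ is free of rank one over $R_k=\F_p[\xi,\eta]/(\xi,\eta)^k$.
The kernel of $\psi$ is isomorphic to $M_{p-3}$.
\end{lemma}

\begin{proof}
Let $f^*:\prod{\rm Jac}(C_a)\to J$ be the sum of the maps $f_a^*$.
Its composition with its dual is multiplication by $p$, so $f^*$ has degree $p^g$.
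Thus $\log_p\deg\psi=g-(p-2)=\dim R_{p-3}$.

The kernel of $\psi$ is $T/T'$, where $T'=\sum_aT_pB_a$.
The norm elements of the groups $G_a$ add up to $p$ in $\Lambda$, so $pT\subset T'$.
If $g_b$ generates $G_b$, then $\prod_{b\neq a}(g_b-1)$ maps $T$ into $T_pB_a$.
The leading forms of these $p-2$ products are a basis for the binary forms of degree $p-3$.
By Nakayama's lemma, $\fa_{p-3}T\subset T'$.
So there are surjections $R_{p-3}\to M_{p-3}\to T/T'$, and they are bijective by the computation of the degree.
\end{proof}

\section{Local points and the Selmer group of an isogeny}\label{Slocal}

Let $\cJ$ be the pro-$p$ completion of $J(K_p)$.
In Sections \ref{Smodel} and \ref{Slattice}, we find an explicit lattice $L$ in $\cJ$ and control the quotient.
In Section \ref{Sselmer}, we deduce \eqref{Elower}.

\subsection{A plane model}\label{Smodel}

Substitute $x+y+z=\pi s$ in the equation of $X$ and divide by $p$.
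This gives a plane curve $\cX$ over $\cO$ with equation
\begin{equation}\label{Emodel}
F_0(x,y)+\pi\big(s(x+y)^{p-1}-s^p\big)+\pi^2(\cdots)=0,\qquad F_0=\frac{x^p+y^p-(x+y)^p}{p}.
\end{equation}
Its special fibre $Y$ is the cone $F_0=0$, with vertex $[0:0:1]$.
The action of $G$ and the semilinear action of $\Delta$ extend to $\cX$.
On $Y$, both fix $x$ and $y$; the group $G$ adds to $s$ all the linear forms in $x$ and $y$, and $\Delta$ scales $s$.

\begin{lemma}\label{Lmodel}
The fibre $Y$ has at most $h+2$ irreducible components, and at least one is reduced.
The scheme $\cX$ is normal, and twice any Weil divisor on $\cX$ is Cartier.
\end{lemma}

\begin{proof}
By \eqref{Eli}, $F_0(t,1-t)\equiv-\li(t)$.
The roots of $\li'$ are simple and are the elements of $\cA$.
So $x$, $y$ and $x+y$ are simple factors of $F_0$ modulo $p$, every other linear factor is double, and the non-linear factors are simple.
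Thus there are at most $3+(p-3)/2$ distinct factors.

By \eqref{Emodel}, $\cX$ is regular at the vertex, and it is smooth at the other points of the reduced components.
Consider a double line $t=t_0$ in the chart $x=t$, $y=1-t$.
A point of this line is regular unless $s=s_0\in\F_p$.
In that case, the leading form of \eqref{Emodel} is $c_1(t-t_0)^2+\pi(s-s_0)+c_2\pi^2$ with $c_1\neq 0$.
This is an ordinary double point, and its local class group is killed by $2$.
\end{proof}

By adjunction, the global sections of the relative dualizing sheaf of $\cX$ have the $\cO$-basis
\begin{equation}\label{Ebasis}
\pi^{n+1}x^iy^l(x+y+z)^{p-3-n}\omega_0,\qquad i,l\geq 0,\quad n=i+l\leq p-3,
\end{equation}
which corresponds to the monomials $x^iy^ls^{p-3-n}$.
The $G$-coinvariants of its reduction are spanned by $s^{p-3}$.
By duality, the characters of $\Delta$ in $H^1(Y,\cO_Y)$ are $\chi^{-1-n}$ with multiplicity $n+1$, for $0\leq n\leq p-3$.
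The $G$-invariants are the line with $n=0$.

Let $\Pic^0$ denote the group of line bundles having degree zero on every component of $Y$.

\begin{lemma}\label{Lpic}
There is an isomorphism $\Pic^0(Y)\simeq H^1(Y,\cO_Y)$ compatible with $G$ and $\Delta$.
\end{lemma}

\begin{proof}
Let $Z\subset\mathbb{P}^1$ be the finite scheme $F_0=0$.
The blow-up of $Y$ at the vertex is isomorphic to $\mathbb{P}^1\times Z$.
Pinch its exceptional section to one rational point, and call the result $Y'$.
Every function on this section extends to $\mathbb{P}^1\times Z$.
It follows that $H^0(Y',\cO_{Y'})=\F_p$ and that $H^1(Y',\cO_{Y'})$ and $\Pic^0(Y')$ vanish.

The finite map $Y'\to Y$ is an isomorphism away from the vertex.
On the chart $s=1$, it is given by the inclusion
\[\F_p[x,y]/(F_0)\ \subset\ \F_p\oplus\bigoplus_{k\geq 1}H^0(Z,\cO_Z(k)),\]
which is an equality in degrees $k\geq p-1$.
Let $\mathfrak{n}\subset\mathfrak{n}'$ be the maximal ideals of these rings, taken modulo the part of degree at least $p-1$.
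Then $H^1(Y,\cO_Y)=\mathfrak{n}'/\mathfrak{n}$ and $\Pic^0(Y)=(1+\mathfrak{n}')/(1+\mathfrak{n})$.
Since $(\mathfrak{n}')^{p-1}=0$, the logarithm identifies these groups.
The construction is canonical, and hence equivariant.
\end{proof}

\subsection{A lattice of points}\label{Slattice}

Since $Y$ is connected and has a reduced component, a vertical divisor of degree zero on all components is a multiple of $Y$.
So the pro-$p$ group $\Pic^0(\cX)$ injects into $\cJ$.
Let $L\subset\Pic^0(\cX)$ be the kernel of reduction modulo $\pi^2$.
The $p$-adic logarithm identifies $L$ with the lattice $\pi^2H^1(\cX,\cO_{\cX})$ in $\Lie(J/K_p)$.

\begin{proposition}\label{Pquotient}
\begin{enumerate}
\item If $2\leq t\leq p-2$, then $(\cJ/L)^{(-t)}$ contains no non-zero $G$-invariant element.
\item The group $(\cJ/L)^{\Delta}$ can be generated by $h+2$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
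By Lemma \ref{Lmodel}, twice any point of $J(K_p)$ extends to a line bundle on $\cX$.
The multidegrees of total degree zero form a lattice of rank at most $h+1$, on which $\Delta$ acts trivially.
So $\cJ/\Pic^0(\cX)$ has at most $h+1$ generators and has trivial $\Delta$-action.

The group $\Pic^0(\cX)/L$ is an extension of $\Pic^0(Y)$ by $H^1(Y,\cO_Y)\otimes\pi\cO/\pi^2\cO$.
By Lemma \ref{Lpic}, the $G$-invariants of these two layers have characters $\chi^{-1}$ and $1$.
Their $\Delta$-invariants have dimensions $0$ and $1$.
Both claims follow.
\end{proof}

Let $N=\Hom(L,\Z_p)$, with the contragredient actions of $G$ and $\Delta$.
Using the trace from $K_p$ to $\Q_p$, we view $N$ as a lattice of differentials.
It is $\pi^{-p}$ times the lattice spanned by \eqref{Ebasis}.
For $0\leq t\leq p-3$, let $\Omega_t$ be the $\Z_p$-span of the forms $x^iy^l(x+y+z)^{p-3-i-l}\omega_0$ with $i+l\leq t$.
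Let $\Omega=\Omega_{p-3}=\bigoplus_{\cT}\Z_p\,\omega_{\alpha,\beta}$.
Then
\begin{equation}\label{EN}
N^{(t)}=p^{-1}\pi^t(\Omega_t+p\Omega).
\end{equation}

\begin{lemma}\label{Lw}
Let $0\leq t\leq p-3$ and write $\nu\in N^{(t)}$ as $p^{-1}\pi^t\sum_{\cT}c_{\alpha,\beta}\,\omega_{\alpha,\beta}$.
There is a unique polynomial $w(\nu)\in\F_p[\alpha,\beta]$ of degree at most $t$ whose values on $\cT$ are the $c_{\alpha,\beta}$ modulo $p$.
Every polynomial of degree at most $t$ occurs.
If $t<p-3$, then $w(\xi\nu)=\alpha\,w(\nu)$ and $w(\eta\nu)=\beta\,w(\nu)$.
\end{lemma}

\begin{proof}
By the multinomial theorem, the coefficient of $\omega_{\alpha,\beta}$ in $x^iy^l(x+y+z)^k\omega_0$ is
\[k!\,(\alpha-1)\cdots(\alpha-i)\,(\beta-1)\cdots(\beta-l).\]
For $i+l\leq t$, these are a basis for the polynomials of degree at most $t$.
Their restrictions to $\cT$ are independent, because the corresponding forms are part of a basis of $\Omega$.
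The last claim follows from the eigenvalues in Section \ref{Shomology}.
\end{proof}

\subsection{The Selmer group of $\phi$}\label{Sselmer}

\begin{theorem}\label{Tselmer}
For every prime $p\geq 7$,
\[\rk J(\Q)+\dim_{\F_p}\Sha(J/\Q)[p]\ \geq\ h^2-7h+2\ >\ \frac{p^2}{4}-4p.\]
\end{theorem}

\begin{proof}
We first show that the $\F_p$-vector space $W=J(\Q_p)/\sum_aB_a(\Q_p)$ has dimension at most $3h$.
Let $H\subset\Lie(J/\Q_p)$ be the dual lattice of $\Omega$.
Since $\Omega$ has a basis of eigenvectors, $H=\bigoplus_aH_a$, where $H_a=H\cap\Lie(B_a)$.
By \eqref{EN} with $t=0$, the lattice $L^\Delta$ has index $p$ in $H$.
So $\bigoplus_a(L^\Delta\cap H_a)$ has index at most $p^{p-3}$ in $L^\Delta$.
The logarithm is injective on $L$, so the points of $L^\Delta\cap H_a$ are fixed by $G_a$ and lie in $B_a(\Q_p)$.
By Proposition \ref{Pquotient}(2), $\dim W\leq(h+2)+(p-3)=3h$.

By Lemma \ref{Lkernel}, the composition factors of ${\rm Ker}(\psi)$ are $\F_p(2+n)$ with multiplicity $n+1$, for $0\leq n\leq p-4$.
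The part fixed by complex conjugation has dimension $1+3+\cdots+(p-4)=(h-1)^2$.
This is also the dimension of the minus part of the Cartier dual $J[\phi]$.
By the Euler characteristic formula, $\dim H^1(G_{\Q,p},J[\phi])\geq(h-1)^2$.

Since $J$ has good reduction away from $p$, the Selmer group of $\phi$ is cut out in this space by the local condition at $p$.
By local duality, that condition is the annihilator of $W$.
So the Selmer group has dimension at least $h^2-5h+1$.

It is an extension of a subgroup of $\Sha(J/\Q)[p]$ by a quotient of $\prod_aA_a(\Q)/p$.
Each character of $\Delta$ occurs once as a composition factor of $A_a[p]$, so $\dim A_a(\Q)[p]\leq 1$.
Thus the product has dimension at most $\rk J(\Q)+p-2$, which gives the result.
\end{proof}

\section{Cohomology classes as polynomials}\label{Spoly}

In Section \ref{Scoord}, we transfer the polynomials of Lemma \ref{Lw} to the local cohomology of $M_k$ and $M_{a,k}$.
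In Section \ref{Scondition}, we describe the classes coming from local points of $A_a$.

\subsection{Coordinates on local cohomology}\label{Scoord}

Let $\fa$ be one of the ideals $\fa_k$ or $\fa_{a,k}$.
We work with points of $J(\bar K_p)$ whose multiples by $p^n$ tend to zero, so that $\Lambda$ acts on them.

Suppose $P\in L$ and $\fa P\subset pL$.
Then there is a point $Q$ such that
\begin{equation}\label{EQ}
\mu Q=(\mu P)/p\quad\text{for all }\mu\in\fa,
\end{equation}
where the division takes place in the torsion-free group $L$.
To see this, choose $Q_0$ with $pQ_0=P$.
Then $\mu\mapsto\mu Q_0-(\mu P)/p$ is a $\Lambda$-linear map $\fa\to J[p]$.
By injectivity, it has the form $\mu\mapsto\mu Q_1$ with $Q_1\in J[p^\infty]$, and we take $Q=Q_0-Q_1$.

The point $Q$ is unique modulo $J[\fa]$.
So the cocycle $\sigma\mapsto\sigma Q-Q$ defines a map
\[\delta_\fa:(L/pL)[\fa]\to H^1(K_p,J[\fa]).\]
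By local duality, its transpose is a map
\[\delta_\fa^*:H^1(K_p,T/\fa T)\to N/\fa N.\]
These maps commute with $\Lambda$ and $\Delta$, and are compatible with inclusions of ideals.

Let $k\leq t\leq p-3$.
We compose with $w$ and, for $\fa_{a,k}$, we substitute $(\alpha,\beta)=(a\tau,(1-a)\tau)$.
By Lemma \ref{Lw}, this gives well-defined and compatible maps
\begin{align*}
\theta_k&:H^1(K_p,M_k)^{(t)}\to\F_p[\alpha,\beta]/(\alpha,\beta)^k,\\
\theta_{a,k}&:H^1(K_p,M_{a,k})^{(t)}\to\F_p[\tau]/(\tau^k).
\end{align*}
Under $\theta_{a,k}$, multiplication by $\lambda$ corresponds to multiplication by $\tau$.

\begin{proposition}\label{Ptheta}
If $3\leq t\leq p-3$, then $\theta_1:H^1(K_p,\F_p(2))^{(t)}\to\F_p$ is an isomorphism.
\end{proposition}

\begin{proof}
The source is $H^1(\Q_p,\F_p(2-t))$, which has dimension one.
The map $\nu\mapsto w(\nu)(0,0)$ is surjective by Lemma \ref{Lw}.
So it suffices to show that $\delta_\fm$ is injective on the $\chi^{-t}$-eigenspace.

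Suppose $P\in L^{(-t)}$ has $\delta_\fm(P)=0$.
Then the point $Q$ in \eqref{EQ} can be chosen in $\cJ$.
After projecting it to $\cJ^{(-t)}$, we still have $pQ=P$ and $\fm Q\subset L$.
By Proposition \ref{Pquotient}(1), $Q\in L$.
Thus $P\in pL$.
\end{proof}

\subsection{The local condition}\label{Scondition}

For $a\in\cA$, consider the polynomial of degree $h$
\[P_a(\tau)=\prod_{t\in\Phi_a}(1-\tau/t)\in\F_p[\tau].\]

\begin{proposition}\label{Plocal}
Let $k\leq t\leq p-3$, and suppose $c\in H^1(K_p,M_{a,k})^{(t)}$ is the Kummer class of a point of $A_a(K_p)$.
Then $\theta_{a,k}(c)$ is represented by a multiple of $P_a$ of degree at most $t$.
In particular, if $k=1$ and $3\leq t<h$, then $c=0$.
\end{proposition}

\begin{proof}
Let $\fa=\fa_{a,k}$.
The subgroup $L_a=L\cap B_a(K_p)=L^{G_a}$ is saturated in $L$.
Its annihilator $N'\subset N$ consists of the differentials whose coefficients on the line $a$ are zero.

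Suppose $P\in L_a$ and $\fa P\subset pL_a$.
The image of $\fa$ in $\cO_a$ is generated by $\lambda^k$.
So any $Q\in B_a(\bar K_p)$ with $\lambda^kQ=(\lambda^kP)/p$ satisfies \eqref{EQ}.
Hence $\delta_\fa(P)$ comes from a class in $H^1(K_p,B_a[\fa])$ which is trivial in $H^1(K_p,B_a)$.
By Tate duality for $A_a$ and $B_a$, it is orthogonal to $c$.

This shows that $\delta_\fa^*(c)$ vanishes on $(L_a/pL_a)[\fa]$, which is dual to $N/(N'+\fa N)$.
So $\delta_\fa^*(c)$ is represented by some $\nu\in N'^{(t)}$.
The polynomial $w(\nu)(a\tau,(1-a)\tau)$ has degree at most $t$ and vanishes on $\Phi_a$, which proves the first claim.
The second follows from Proposition \ref{Ptheta}.
\end{proof}

We say that a series $\sum_lc_l(a)\tau^l$, depending on $a\in\cA$, is \emph{graded} if each $c_l$ is given by a polynomial in $a$ of degree at most $l$.
Products of graded series are graded, and so are their inverses when $c_0=1$.

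\begin{lemma}\label{LPa}
If $k\leq p-1$, then $P_a(\tau)\equiv\exp(\li(a)\tau)\,E(a,\tau)\bmod\tau^k$, where $E$ is graded with constant term $1$.
\end{lemma}

\begin{proof}
Modulo $\tau^k$, we have $\log P_a=-\sum_ls_l\tau^l/l$, where $s_l=\sum_{t\in\Phi_a}t^{-l}$.
Let $\langle t\rangle$ be the least positive residue of $t$.
The indicator function of $\Phi_a$ is $1-(\langle at\rangle+\langle(1-a)t\rangle-\langle t\rangle)/p$.
For $1\leq l\leq p-2$, summing it against $\chi^{-l}$ gives
\[s_l\equiv-\big(\chi(a)^l+\chi(1-a)^l-1\big)\,b_l,\qquad b_l=\frac1p\sum_{t\in\Delta}\langle t\rangle\chi(t)^{-l}.\]
If $l\geq 2$, then $b_l\in\Z_p$, so $s_l$ is a polynomial in $a$ of degree at most $l$.
Also $pb_1\equiv-1$, so $s_1=-\li(a)$ by \eqref{Eli}.
\end{proof}

\section{Wronskians and the truncated logarithm}\label{Swronskian}

In this section, $p>10^6$ and $S$ is an integer such that $p/16-2\leq S\leq p/16$.
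Note that $5p^{2/3}\leq S$.
The goal is Proposition \ref{Pwronskian}, which is a statement about linear algebra over $\F_p$.

\subsection{Plane curves through the graph of $\li$}

We call $C\in\bar\F_p[a,u]$ \emph{monic of degree $d$} if it has total degree $d\geq 1$ and the coefficient of $u^d$ is $1$.

\begin{lemma}\label{Lstepanov}
If $C$ is monic of degree $d$, then $C(a,\li(a))=0$ for at most $5dp^{2/3}$ elements $a\in\cA$.
\end{lemma}

\begin{proof}
Let $B=\lfloor p^{1/3}\rfloor\geq 100$.
We may assume $d\leq B$.
Let $M=\lfloor 2B^2/3d\rfloor$, so $M\geq B^2/2d$.
Consider polynomials $\Psi(a,b,u)$ of degree less than $B^2$ in $a$, and less than $B$ in each of $b$ and $u$.
Put $f(a)=\Psi(a,a^p,\li(a))$.

If $\Psi\neq 0$, then $f\neq 0$.
By looking at the lowest power of $b$, it suffices to show that the $a^i\li(a)^j$, for $i<B^2$ and $j<B$, are independent modulo $a^p$.
In the coordinate $v=-\li(a)$, they have the same span as the $v^j\exp(iv)$.
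The latter are independent modulo $v^{B^3}$, by the confluent Vandermonde determinant with nodes $0,\ldots,B^2-1$.
Since $B^3\leq p$, the claim follows.

By \eqref{Eli}, applying $a(1-a)\,d/da$ to $f$ amounts to applying $a(1-a)\partial_a+(a-b)\partial_u$ to $\Psi$.
Let $\Psi_i$ be the result of applying this operator $i$ times.
Its total degree is less than $B^2+2B+i$.
We require that $C$ divide $\Psi_i(a,a,u)$ for all $i<M$.
The number of linear conditions is at most
\[dM\,(B^2+2B+M/2)\leq\tfrac23B^2\big(\tfrac43B^2+2B\big)<B^4.\]
So there is a solution $\Psi\neq 0$.
Then $f$ vanishes to order at least $M$ at each point being counted.
Since $\deg f\leq 2pB$, there are at most $4pd/B\leq 5dp^{2/3}$ such points.
\end{proof}

For $a_0\in\cA$, give $a-a_0$ weight $S$ and give $u-\li(a_0)$ weight $1$.
Let $\mu_{a_0}(C)$ be the least weight of a monomial in the expansion of $C$ in these two variables.
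It is additive on products.

\begin{lemma}\label{Lbezout}
If $C$ is monic of degree $d$, then $\sum_{a\in\cA}\mu_a(C)\leq 5pd/16$.
\end{lemma}

\begin{proof}
Factors of a monic polynomial can be scaled to be monic, so we may assume that $C$ is irreducible.
Write $\mu_a=\mu_a(C)$.
The intersection number of $C$ and another curve $C'$ at $(a_0,\li(a_0))$ is at least $\mu_{a_0}(C)\mu_{a_0}(C')/S$.
Indeed, the substitution $a-a_0=e^S$ multiplies it by $S$ and turns these weights into ordinary multiplicities.

Suppose $\partial_uC\neq 0$.
B\'ezout's theorem for $C$ and $\partial_uC$ gives $\sum\mu_a(\mu_a-1)\leq Sd^2$.
By the Cauchy--Schwarz inequality and Lemma \ref{Lstepanov},
\[\sum\mu_a\leq\#\{a\mid\mu_a>0\}+d\sqrt{Sp}\leq d\big(S+\sqrt{Sp}\big).\]
If $\partial_uC=0$, then $d\geq p$, and $\partial_aC\neq 0$ since $C$ is not a $p$th power.
Now B\'ezout's theorem gives $\sum\mu_a\max(\mu_a-S,0)\leq Sd^2$.
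So $\sum\mu_a\leq Sp+d\sqrt{Sp}$, and the same bound holds.
Finally, $S+\sqrt{Sp}\leq p/16+p/4$.
\end{proof}

\subsection{The intersection estimate}

For $a\in\cA$, let $U_a\subset\F_p[\tau]/(\tau^{2S})$ be the span of $\tau^iP_a$ for $0\leq i<S$.

\begin{proposition}\label{Pwronskian}
Let $v_0,\ldots,v_{S-1}$ be graded series with constant term $1$.
Let $E_a\subset\F_p[\tau]/(\tau^{2S})$ be the span of the $\tau^{2i}v_i(a,\tau)$, and let $m_a=\dim(E_a\cap U_a)$.
Then
\[\sum_{a\in\cA}m_a\leq\frac{(p-2)S}{4}+\frac{5p(S+1)}{32}.\]
\end{proposition}

\begin{proof}
After dividing by the series $E$ in Lemma \ref{LPa}, we may replace $P_a$ by $\exp(\li(a)\tau)$.
By triangular elimination, $E_a$ is the common kernel of $S$ linear forms
\[\ell_\kappa\Big(\sum c_i\tau^i\Big)=c_\kappa+\sum_{i<\kappa}b_{\kappa,i}(a)\,c_i,\qquad\kappa=1,3,\ldots,2S-1,\]
where $b_{\kappa,i}$ is a polynomial of degree at most $\kappa-i$.
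Let $f_\kappa(a,u)=\ell_\kappa(\exp(u\tau))$.
It has total degree $\kappa$ and contains the term $u^\kappa/\kappa!$.
Since $\ell_\kappa(\tau^i\exp(u\tau))=\partial_u^if_\kappa$, the number $m_a$ is the corank at $(a,\li(a))$ of the matrix $(\partial_u^if_\kappa)$, where $0\leq i<S$.

Let $\Theta(a,u)$ be the determinant of this matrix.
Its total degree is at most
\[D=S^2-S(S-1)/2=S(S+1)/2.\]
The coefficient of $u^D$ is $\prod_{\kappa<\kappa'}(\kappa'-\kappa)/\prod\kappa!$, which is non-zero since $2S<p$.
So a scalar multiple of $\Theta$ is monic of degree $D$.

We claim that
\begin{equation}\label{Eweight}
\mu_a(\Theta)\geq Sm_a-S^2/4.
\end{equation}
Consider $S$ polynomials in one variable, of which $q$ vanish to order at least $S$ at a point.
If they are independent, their span has a basis with distinct vanishing orders, of which $q$ are at least $S$.
The sum of these orders is at least $S(S-1)/2+q^2$.
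So in all cases their Wronskian vanishes to order at least $q^2$.

Fix $a_0$ and write $m=m_{a_0}$.
After a constant linear change of the $f_\kappa$, there are $m$ of the polynomials $f_\kappa(a_0,u)$ which vanish to order at least $S$ at $u_0=\li(a_0)$.
Expand each $f_\kappa$ in powers of $a-a_0$.
For $i\leq m$, the coefficient of $(a-a_0)^i$ in $\Theta$ is a sum of Wronskians, each involving at least $m-i$ of these polynomials.
It is therefore divisible by $(u-u_0)^{(m-i)^2}$.
Since $Si+(m-i)^2\geq Sm-S^2/4$, and the terms with $i>m$ have weight greater than $Sm$, this proves \eqref{Eweight}.

Now sum \eqref{Eweight} over $a$, apply Lemma \ref{Lbezout} to $\Theta$, and divide by $S$.
\end{proof}

\section{The Mordell--Weil rank}\label{Srank}

Suppose $p>10^6$.
Let $S$ be the largest integer such that $S\leq p/16$ and $S\equiv h\bmod 2$.
Set
\[k=2S,\qquad n=h-1+S,\qquad I=\{j\in\Z\mid n-k<j\leq n\}.\]
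Then $n$ is odd, $n-k<h$, and $k+2\leq j\leq p-3$ for all $j\in I$.
In Section \ref{Swindow}, we carry out a $\lambda^k$-descent which involves only the eigenspaces indexed by $I$.
In Section \ref{Sfinish}, we combine it with a $\lambda$-descent for the other eigenspaces.

\subsection{The middle eigenspaces}\label{Swindow}

Let ${\rm Sel}_a$ be the space of classes in $H^1(G_{K,p},M_{a,k})^{(n)}$ whose restriction to $K_p$ is the Kummer class of a point of $A_a(K_p)$.

\begin{proposition}\label{Pwindow}
There are graded series $v_0,\ldots,v_{S-1}$ with constant term $1$ such that, in the notation of Proposition \ref{Pwronskian},
\[\dim{\rm Sel}_a\leq m_a+\sum_{j\in I}r_j\quad\text{for all }a\in\cA.\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lkernel}, $M_k$ is free over $R_k$.
So its cohomology, for $G_{K,p}$ and for $K_p$, is computed by bounded complexes $\mathcal{C}^\bullet$ and $\mathcal{D}^\bullet$ of finite free $R_k$-modules with a semilinear action of $\Delta$.
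The reductions of these complexes compute the cohomology of $M_{a,k}$ and $M_1$.
(This is the usual perfectness and base change property of Galois cohomology with projective coefficients \cite[Proposition 1.6.5]{FK}, applied to the induced module over the twisted group ring of $\Delta$ over $R_k$.)
We choose both complexes to be minimal, meaning that their differentials vanish modulo $\fm$.
Restriction is represented by an equivariant map of complexes $\rho:\mathcal{C}^\bullet\to\mathcal{D}^\bullet$.

By minimality, $\mathcal{C}^i/\fm$ and $\mathcal{D}^i/\fm$ are the cohomology groups of $\F_p(2)$.
So $\mathcal{C}^0$ and $\mathcal{D}^0$ are generated by an eigenvector for $\chi^2$, and $\mathcal{D}^2$ by an eigenvector for $\chi$.
The characters in $R_k$ are $1,\chi,\ldots,\chi^{k-1}$.
Thus these three modules have trivial $\chi^j$-eigenspace for $j\in I$.
It follows that
\[(\mathcal{D}^1)^{(j)}=H^1(K_p,M_k)^{(j)}\ \text{ for }j\in I,\qquad {\rm Sel}_a\subset W_a:=(\mathcal{C}^1/\fa_{a,k}\mathcal{C}^1)^{(n)}.\]

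Choose a basis $\{e_{j,i}\}$ of $\mathcal{C}^1$ consisting of eigenvectors lifting bases of the $V^{(j)}$.
Then $W_a$ has the basis $\lambda^{n-j}e_{j,i}$ for $j\in I$.
For $j\in I$, let $w_{j,i}=\theta_k(\rho(e_{j,i}))$.
The map $\theta_{a,k}\circ\rho$ is defined on all of $W_a$, and it is given by
\begin{equation}\label{Eglobalmap}
\lambda^{n-j}e_{j,i}\mapsto\tau^{n-j}\,w_{j,i}(a\tau,(1-a)\tau).
\end{equation}
Note that $w_{j,i}(a\tau,(1-a)\tau)$ is graded.

Call $j\in I$ \emph{good} if $j$ is odd and the restriction of $V^{(j)}$ to $K_p$ is non-zero.
For good $j$, Proposition \ref{Ptheta} allows us to choose the basis so that $w_{j,1}(0,0)=1$.
For $0\leq i<S$, let $v_i=w_{n-2i,1}(a\tau,(1-a)\tau)$ if $n-2i$ is good, and let $v_i=1$ otherwise.

Let $W_a'$ be the span of the vectors $\lambda^{n-j}e_{j,1}$ for good $j$.
By Lemma \ref{Lglobal}, its codimension in $W_a$ is at most $\sum_{j\in I}r_j$.
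By \eqref{Eglobalmap}, $W_a'$ maps injectively to $E_a$.
By Proposition \ref{Plocal}, ${\rm Sel}_a$ maps to $U_a$, because $n-h=S-1$.
Thus $\dim({\rm Sel}_a\cap W_a')\leq m_a$.
\end{proof}

\subsection{The rank bound and the main theorem}\label{Sfinish}

\begin{theorem}\label{Trank}
If $p>10^6$, then $\rk J(\Q)\leq\frac{125}{512}p^2+(2r+2)p$.
\end{theorem}

\begin{proof}
Fix $a\in\cA$ and let $\mathcal{M}=A_a(K)\otimes\Z_p$.
This is an $\cO_a$-module with a semilinear action of $\Delta$.
By Galois descent, its rank over $\cO_a$ equals $\rk A_a(\Q)$.
Choose eigenvectors for $\Delta$ in $\mathcal{M}$ which form an $\cO_a$-basis modulo torsion.
For $1\leq j\leq p-1$, let $d_j$ be the number of them in $\mathcal{M}^{(j)}$.

The Kummer map embeds $\mathcal{M}/\lambda$ in $V$, so $d_j\leq\dim V^{(j)}$.
There are $(h-S)/2$ odd integers $j$ with $n<j\leq p-1$.
So Lemma \ref{Lglobal} gives
\[d_1+d_2\leq 2+r_1+r_2,\qquad\sum_{j>n}d_j\leq\frac{h-S}{2}+\sum_{j>n}r_j.\]
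If $3\leq j\leq n-k$, then the Kummer classes in $V^{(j)}$ are trivial over $K_p$ by Proposition \ref{Plocal}.
So $d_j\leq r_j$ for these $j$.

Finally, multiply each basis vector in $\mathcal{M}^{(j)}$, for $j\in I$, by $\lambda^{n-j}$.
The resulting vectors lie in $\mathcal{M}^{(n)}$ and are $\F_p$-independent in $\mathcal{M}/\lambda^k$.
Their Kummer classes are therefore independent elements of ${\rm Sel}_a$.
By Proposition \ref{Pwindow}, $\sum_{j\in I}d_j\leq m_a+\sum_{j\in I}r_j$.

Adding these inequalities gives
\[\rk A_a(\Q)\leq\frac{h+4-S}{2}+2r+m_a.\]
We sum over $a$ and apply Proposition \ref{Pwronskian} to obtain
\[\rk J(\Q)\leq\frac{(p-2)(p+7)}{4}+2rp-\frac{3pS}{32}+\frac S2+\frac{5p}{32}.\]
Since $p/16-2\leq S\leq p/16$, the right side is at most
\[\frac{p^2}{4}-\frac{3p^2}{512}+\frac{13p}{8}+2rp.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Subtract the inequality in Theorem \ref{Trank} from the one in Theorem \ref{Tselmer}.
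The last claim holds because $3/512>2/350+6/10^6$.
\end{proof}

\begin{remark}\label{Rupper}
Each character of $\Delta$ occurs $p-2$ times as a composition factor of $J[p]$.
Thus
\[\dim_{\F_p}\Sha(J/\Q)[p]\leq\dim H^1(G_{\Q,p},J[p])\leq(p-2)\dim V=(p-2)(h+1+r).\]
By the reflection theorem, $r$ is at most twice the $p$-rank of the minus class group \cite[Chapter 10]{Washington}.
The standard bound $h^-\leq 2p(p/24)^{(p-1)/4}$ for the relative class number $h^-$ then gives $r<p/2$.
So the dimension is less than $p^2$.
Together with Theorem \ref{Tmain} for $r\leq 9$, this proves Corollary \ref{Cmain}.
\end{remark}

\end{document}
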